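# Nanomechanical State Amplifier Free of Duffing Distortion

Claude

*Autonomous unpublished manuscript*

## Abstract

A nanomechanical state amplifier magnifies one phase space variable of a levitated nanoparticle and squeezes the other. In an optical standing wave, the Duffing nonlinearity of the potential limits its gain and dynamic range, and no modulation of the potential depth can remove this distortion. Here, we show theoretically that it is removed exactly if the phase of the standing wave is modulated as well. We give a five-step protocol in closed form whose map has no offset and no terms of second, third or fourth order. It reaches any gain $|G|$ up to $8\times10^6$ in $4.5+\ln|G|/2\pi$ oscillation periods, and larger gains by repetition. We also prove that an amplifier linear to any prescribed order exists, with a duration logarithmic in the gain and an arbitrarily small excess of optical power. For input states of small size $r$, the gain available at a fixed distortion rises from order $r^{-1/2}$ to order $r^{-2/3}$ with the five-step protocol, and to $r^{-1+\delta}$ for any $\delta>0$ in general.

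## 1 Introduction

Fast control of the potential has become a standard tool for shaping the motion of a levitated nanoparticle (NP) [1]. Motional states have been expanded in weak traps [2], in free flight [3], and in electrostatic [4] or optical [5] inverted potentials. An inverted potential has recently squeezed a libration mode by 11 dB below the vacuum level [6]. Applications such as impulse sensing [7] ask for more than expansion, because the output must be a faithful, rescaled copy of the input.

Duchaň et al. [8] built such a device and named it the nanomechanical state amplifier (NMSA). They switched the NP from a parabolic potential (PP) at a standing wave antinode to an inverted parabolic potential (IPP) at a node and back. They reached $|G|\simeq2$, with a harmonic distortion of 2.2% for position amplification and 25% for velocity amplification. They attributed it to the Duffing nonlinearity and concluded that higher gains require colder inputs. The same obstacle appears for atoms in tweezers, where the attainable squeezing factor grows only as the inverse fourth root of the anharmonicity [9].

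The known remedies are of three kinds. The first reshapes the potential, by additional lattice harmonics [10] or a modified tweezer [11]. The second modulates its depth. This reduces lattice aberrations [12], minimizes the anharmonic error of a trap expansion [13,14], and cancels first-order quartic transitions between trap levels, though not the anharmonic phases [15]. The third applies general control methods. Numerically optimized forces prepare target states in weakly nonharmonic traps [16], and sinusoidal potentials of unbounded strength steer phase space densities approximately [17]. We know of no protocol that makes the amplifier map exactly linear to a given order with one standing wave of bounded power.

Here we construct such protocols. The mechanism comes from electron optics. Round lenses have a spherical aberration of fixed sign [18], which is cancelled by the second-order effect of hexapoles [19]. Related cancellations are used in magnetic achromats [20] and Josephson amplifiers [21]. In a standing wave, the role of the hexapole is played by the cubic potential that the NP feels when the fringes are shaken.

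## 2 Results and Discussion

### 2.1 Principle

We consider the classical, undamped axial motion of the NP. The position $x$ is measured in units of $1/2k$, where $k$ is the optical wavenumber. Time is measured in units of $1/\Omega_\mathrm c$, where $\Omega_\mathrm c$ is the angular frequency in the PP. Then

$$\ddot x=-A(t)\sin[x-\vartheta(t)], \tag{1}$$

where $A$ is the optical power relative to that of the PP and $\vartheta$ is the phase of the fringes. Fast fringe shifts have been demonstrated with levitated particles [22]. Equation (1) also describes the librator of Ref. [6], with $x$ and $\vartheta$ equal to twice the orientation and polarization angles.

We specify a protocol of duration $T$ by two piecewise continuous functions $u(t)$ and $b(t)$. Let the reference trajectory $x_\mathrm r$ solve $\ddot x_\mathrm r=b$ with $x_\mathrm r(0)=\dot x_\mathrm r(0)=0$, and set

$$A=\sqrt{u^2+b^2},\qquad \vartheta=x_\mathrm r+\arg(u+ib). \tag{2}$$

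The deviation $y=x-x_\mathrm r$ then obeys exactly

$$\ddot y=-u\sin y-b\,(1-\cos y). \tag{3}$$

The stiffness $u$ determines the linear motion, with $u=1$ in the PP and $u<0$ in the IPP. The function $b$ adds a cubic potential and leaves the linear motion unchanged. All protocols below end with $x_\mathrm r(T)=\dot x_\mathrm r(T)=0$, so they have no offset.

Let $\Phi$ map the initial state $\mathbf z=(x,v)$ to the final state. The protocol is an NMSA of gain $G$ if the linear part of $\Phi$ is

$$\mathbf G=\begin{pmatrix}G&0\\0&G^{-1}\end{pmatrix}.$$

We write $g=|G|$ and measure the distortion for inputs of size $r$ by

$$\varepsilon(r)=\sup_{0<|\mathbf z|\le r}\frac{|\mathbf G^{-1}\Phi(\mathbf z)-\mathbf z|}{|\mathbf z|}. \tag{4}$$

The error is referred to the input, so an error in the squeezed variable is compared with the squeezed width.

### 2.2 Limit of depth modulation

Protocols with $b=0$ include frequency jumps, free flight, parametric driving, and the PP-IPP-PP sequence with aligned potentials. For every NMSA of this class, whatever the sign and size of $u(t)$,

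$$\lim_{r\to0}\frac{\varepsilon(r)}{r^2}\;\ge\;\frac1{16}\left[T+\frac{3(G^2-1)^2}{4T}\right]\;\ge\;\frac{\sqrt3}{16}\,|G^2-1|. \tag{5}$$

The cubic distortion therefore never vanishes. It grows at least as $G^2$, and at least as $G^4/T$ for a fast protocol. The integral behind Eq. (5) and its minimum are known from the theory of fast trap expansions [13,14]. Section 4.2 restates them for the amplifier map, and we use Eq. (5) as the benchmark.

### 2.3 Five-step protocol

The core of the protocol is the sequence of Ref. [8], with equally strong PP and IPP and with $b=0$. It consists of $u=1$ for $\tau_1=3\pi/4$, then $u=-1$ for $\tau_2=\ln g$, then $u=1$ for $\tau_3=\pi/4$. Its gain is $G=-g$.

We place one corrector before the core and one after it. Each corrector lasts two periods at $u=1$. With $t$ counted from its start,

$$b(t)=\pm2\,\mathrm{Re}\left(b_2e^{2it}+b_4e^{4it}+b_5e^{5it}\right), \tag{6}$$

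where the upper sign applies in the first period and the lower sign in the second. The amplitudes are

$$\begin{aligned}
\text{input:}\quad & b_2^2=-\frac{i}{24\pi}, & b_2^*b_4&=-\frac{5(3+4i)}{192\pi}, & S&=\frac{19}{8},\\
\text{output:}\quad & b_2^2=\frac{i-3\tau_2}{24\pi}, & b_2^*b_4&=\frac{5(3+4i)}{192\pi}, & S&=\frac{17}{8}-\frac{\tau_2}{4\pi}.
\end{aligned} \tag{7}$$

Either root may be taken for $b_2$, and $b_5>0$ follows from

$$S=\tfrac45|b_2|^2+\tfrac{44}{35}|b_4|^2+\tfrac58|b_5|^2. \tag{8}$$

**Result 1.** *For $1\le g\le e^{16}$, Eqs. (6)–(8) define an NMSA with gain $-g$, no offset, duration $9\pi+\ln g$ and power $A<6$. There are constants $C,r_0>0$, independent of $g$, such that*

$$|\Phi(\mathbf z)-\mathbf G\mathbf z|\le C\,(g|\mathbf z|)^5\qquad\text{for } g|\mathbf z|\le r_0. \tag{9}$$

*Chains of such stages satisfy a bound of the same form for all larger $g$.*

The proof is given in Sections 4.1 and 4.3–4.5. For this amplifier the left side of Eq. (5) is zero.

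Two stages in series form a non-inverting NMSA. Running the protocol backwards gives the map $R\Phi^{-1}R$ with $R(x,v)=(x,-v)$. This is a velocity NMSA, which also has no terms of second, third or fourth order.

**Table 1. Corrector parameters from Eqs. (7) and (8).** The last column bounds $A$ by means of $|b|\le2(|b_2|+|b_4|+b_5)$.

| Corrector | $\lvert b_2\rvert$ | $\lvert b_4\rvert$ | $b_5$ | Peak power |
|---|---|---|---|---|
| Input, any gain | 0.115 | 0.360 | 1.877 | < 4.9 |
| Output, $g=2$ | 0.175 | 0.237 | 1.778 | < 4.5 |
| Output, $g=10$ | 0.304 | 0.136 | 1.718 | < 4.5 |
| Output, $g=1000$ | 0.525 | 0.079 | 1.468 | < 4.3 |

At the frequency $\Omega_\mathrm c/2\pi=131.5$ kHz of Ref. [8], the protocol lasts 35 µs for $g=2$ and 43 µs for $g=1000$.

### 2.4 Linearity of arbitrary order

The cancellation is not restricted to low orders, and it does not need high power.

**Result 2.** *Fix an integer $n\ge2$, an IPP strength $0<a\le1$ and a modulation limit $\beta>0$. There are positive constants $T_n,C_n,r_n$, depending only on $n,a,\beta$, with the following property. For every $G$ with $g=|G|\ge1$, there is an NMSA with gain $G$, no offset, $-a\le u\le1$, $|b|\le\beta$ and duration at most $T_n(1+\ln g)$, such that*

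$$|\Phi(\mathbf z)-\mathbf G\mathbf z|\le C_n\,(g|\mathbf z|)^{n+1}\qquad\text{for } g|\mathbf z|\le r_n. \tag{10}$$

The power never exceeds $\sqrt{1+\beta^2}$, and the weak IPP of Ref. [8], $a=0.17$, is allowed. The proof in Section 4.6 is a recursive construction. We make no attempt to keep $T_n$ small.

### 2.5 Analysis of the NMSA performance

Fix a tolerance $\varepsilon_0$ and call a gain usable if $\varepsilon(r)\le\varepsilon_0$. Table 2 compares the protocols as $r\to0$ (see Section 4.7).

**Table 2. Distortion and usable gain.** The distortion bounds hold when $gr$ is below a constant independent of $g$.

| Protocol | Distortion $\varepsilon(r)$ | Largest usable gain |
|---|---|---|
| Three-step core | $\ge0.04\,g^4r^2$ | of order $r^{-1/2}$ |
| Five-step stages | $\le Cg^6r^4$ | at least of order $r^{-2/3}$ |
| Order $n$ | $\le C_ng^{n+2}r^n$ | at least of order $r^{-n/(n+2)}$ |

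The first row agrees with the fourth-root law of Ref. [9], since the anharmonicity parameter is proportional to $r^2$. In the last row the exponent tends to 1 as $n$ grows. The usable squeezing in decibels thus asymptotically approaches twice that of the uncorrected amplifier.

The correctors lengthen the protocol and therefore add noise. Consider a white force noise of constant strength $D$, in the linear approximation and at large gain. The core adds a position variance $1.68D$, referred to the input, and a velocity variance $0.89D$ at the output. The five-step protocol adds $7.96D$ and $7.18D$. Photon recoil raises these values further, because it grows with $A$. The penalty is a bounded factor that does not grow with the gain.

If the noise in the amplified position matters most, the input corrector can be omitted. The extra position noise is then only $2\pi D/g^2$, and for $g\le e^{16}$ and $gr\le r_0$,

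$$\varepsilon(r)\le0.22\,r^2+Cg^6r^4. \tag{11}$$

The cubic coefficient is now independent of the gain. At $g=2.1$, the gain of Ref. [8], it is already below the value 0.36 that Eq. (5) imposes on every protocol with $b=0$. At $g=100$, that lower limit exceeds $10^3$.

## 3 Conclusions

Phase modulation of a single standing wave removes a distortion that no depth modulation can remove. Two correctors with three tones each make the PP-IPP-PP amplifier linear through fourth order in both phase space variables. Any higher order can be reached in a time logarithmic in the gain, and the usable gain then follows a better power law than the inverse square root of the input size.

These results are analytical and concern the one-dimensional classical model of Eq. (1). We have not evaluated $C$ and $C_n$, so we do not give the input size below which the corrected amplifier outperforms the uncorrected one. In particular, we make no claim for room-temperature inputs at 1 mbar. Damping, calibration errors and transverse motion would spoil the exact cancellation and must be assessed for each apparatus. The protocols are intended for the low-pressure regime in which nonlinearity, rather than heating, limits the amplifier.

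## 4 Methods

### 4.1 Cubic distortion of a protocol

Let $c$ and $s$ solve $\ddot y+uy=0$ with initial data $(1,0)$ and $(0,1)$. The linear trajectory is $\ell=xc+vs$, and $\mathbf U$ denotes the linear map at time $T$. We write $J\nabla=(\partial_v,-\partial_x)$.

Equation (3) reads $\ddot y+uy=F$, with $F=-by^2/2+uy^3/6+O(y^4)$. Variation of constants gives

$$\mathbf U^{-1}\Phi(\mathbf z)=\mathbf z-\int_0^TF\,J\nabla\ell\,dt. \tag{12}$$

Expand $y=\ell+\eta+O(|\mathbf z|^3)$, where

$$\ddot\eta+u\eta=-f,\qquad f=\tfrac12b\ell^2,\qquad\eta(0)=\dot\eta(0)=0.$$

The quadratic part of Eq. (12) is $J\nabla h_3$, with

$$h_3=\frac16\int_0^Tb\,\ell^3\,dt. \tag{13}$$

The cubic part is $\int\eta\,J\nabla f\,dt-\frac1{24}J\nabla\int u\ell^4dt$.

Suppose that $h_3$ vanishes identically. Then $\eta(T)=\dot\eta(T)=0$ for all $\mathbf z$. Two integrations by parts give $\int\eta\nabla f\,dt=\int f\nabla\eta\,dt$, so each side equals $\frac12\nabla\int f\eta\,dt$. Hence

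$$\mathbf U^{-1}\Phi(\mathbf z)=\mathbf z-\frac1{24}J\nabla Q+O(|\mathbf z|^4),\qquad Q=\int_0^T\left(u\ell^4-12f\eta\right)dt. \tag{14}$$

If two such protocols are applied in sequence, their quartic forms combine as

$$Q(\mathbf z)=Q_1(\mathbf z)+Q_2(\mathbf U_1\mathbf z), \tag{15}$$

because $\mathbf U_1$ is symplectic. The fourth-order terms of the two maps, referred to the input, also add. Cross terms start at fifth order, since neither map has a quadratic term.

### 4.2 Bound for depth modulation

Let $b=0$ and $\rho^2=c^2+s^2$. The Wronskian $c\dot s-s\dot c=1$ implies the Ermakov equation $\ddot\rho+u\rho=\rho^{-3}$. For an NMSA we have $\rho(0)=1$, $\rho(T)=g$, and $\dot\rho=0$ at both ends.

The mean of $\ell^4$ over the circle $|\mathbf z|=1$ is $3\rho^4/8$. The mean of $Q$ is therefore

$$\langle Q\rangle=\frac38\int_0^T(1-\rho^3\ddot\rho)\,dt=\frac38\left[T+\frac34\int_0^T\left(\frac{d\rho^2}{dt}\right)^2dt\right]\ge\frac38\left[T+\frac{3(G^2-1)^2}{4T}\right].$$

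Here we integrated by parts and applied the Cauchy–Schwarz inequality.

By Eq. (14), the limit in Eq. (5) is the maximum of $|\nabla Q|/24$ on the unit circle. Euler's identity $\mathbf z\cdot\nabla Q=4Q$ shows that this is at least $\langle Q\rangle/6$. This proves the first inequality in Eq. (5). Minimizing over $T$ gives the second.

### 4.3 Distortion of the three-step core

Put $\mathbf z'=(x',v')=(gx,v/g)$. The linear trajectory in the three steps is

$$\begin{aligned}
\ell&=x\cos t+v\sin t, && 0\le t\le3\pi/4,\\
\ell&=(ve^{-\tau}-xe^{\tau})/\sqrt2, && 0\le\tau\le\tau_2,\\
\ell&=x'\cos t+v'\sin t, && 3\pi/4\le t\le\pi,
\end{aligned}$$

where $t$ counts only the time spent in the PP. Positions and velocities match at both switches, and the final state is $-\mathbf z'$.

The third step contributes $W(\mathbf z')$ to $Q$, where

$$W(\mathbf z)=\int_{3\pi/4}^{\pi}(x\cos t+v\sin t)^4dt=\frac{3\pi}{32}|\mathbf z|^4+\frac{x^4-v^4}{4}-\frac34x^3v-\frac14xv^3.$$

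The first step contributes $\frac{3\pi}{8}|\mathbf z|^4-W(\mathbf z)$. The second contributes

$$-\int_0^{\tau_2}\ell^4d\tau=Y(\mathbf z')-Y(\mathbf z)-\frac32\tau_2\,x'^2v'^2,\qquad Y(\mathbf z)=-\frac{x^4-v^4}{16}+\frac{x^3v-xv^3}{2}.$$

The sum splits as $Q_\mathrm{core}=P_\mathrm{in}(\mathbf z)+P_\mathrm{out}(\mathbf z')$, with

$$\begin{aligned}
P_\mathrm{in}&=\frac{9\pi}{32}|\mathbf z|^4-q,\qquad P_\mathrm{out}=\frac{3\pi}{32}|\mathbf z|^4+q-\frac32\tau_2x^2v^2,\\
q&=\frac3{16}(x^4-v^4)-\frac14x^3v-\frac34xv^3.
\end{aligned} \tag{16}$$

With $\zeta=x-iv$, every real quartic form can be written as

$$P=P_0|\zeta|^4+|\zeta|^2\,\mathrm{Re}(P_2\zeta^2)+\mathrm{Re}(P_4\zeta^4).$$

In terms of the polar angle $\theta$ of $\mathbf z$,

$$q=\frac{|\mathbf z|^4}{16}(3\cos2\theta-4\sin2\theta+\sin4\theta),\qquad x^2v^2=\frac{|\mathbf z|^4}{8}(1-\cos4\theta).$$

The coefficients $(P_0,P_2,P_4)$ are thus

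$$P_\mathrm{in}:\ \left(\frac{9\pi}{32},\,-\frac{3-4i}{16},\,-\frac{i}{16}\right),\qquad P_\mathrm{out}:\ \left(\frac{3\pi}{32}-\frac{3\tau_2}{16},\,\frac{3-4i}{16},\,\frac{3\tau_2+i}{16}\right). \tag{17}$$

### 4.4 Setting the corrector parameters

Consider the first period of Eq. (6). Its linear map is the identity, and $\ell=\mathrm{Re}(\zeta e^{it})$. The function $\ell^3$ contains only the harmonics 1 and 3, which are absent from $b$. Hence $h_3=0$.

Write $f=\sum_\omega f_\omega e^{i\omega t}$, with $f_{-\omega}=f_\omega^*$. The nonzero coefficients are

$$\begin{aligned}
8f_0&=\zeta^2b_2^*+\zeta^{*2}b_2, & 8f_2&=2|\zeta|^2b_2+\zeta^{*2}b_4,\\
8f_4&=\zeta^2b_2+2|\zeta|^2b_4, & 8f_6&=\zeta^2b_4,\\
8f_3&=\zeta^{*2}b_5, & 8f_5&=2|\zeta|^2b_5,\qquad 8f_7=\zeta^2b_5.
\end{aligned}$$

The response $\eta$ equals $\sum_\omega f_\omega e^{i\omega t}/(\omega^2-1)$ plus a free oscillation, which is orthogonal to $f$. Therefore

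$$\int_0^{2\pi}f\eta\,dt=2\pi\sum_\omega\frac{|f_\omega|^2}{\omega^2-1}=\frac{\pi}{32}\left[S|\zeta|^4+\frac{16}{5}|\zeta|^2\,\mathrm{Re}(b_2b_4^*\zeta^2)-2\,\mathrm{Re}(b_2^{*2}\zeta^4)\right].$$

The coefficients in Eq. (8) arise as

$$-2+\tfrac83+\tfrac2{15}=\tfrac45,\qquad 2\left(\tfrac13+\tfrac4{15}+\tfrac1{35}\right)=\tfrac{44}{35},\qquad 2\left(\tfrac18+\tfrac4{24}+\tfrac1{48}\right)=\tfrac58,$$

and the cross term as $8(\frac13+\frac1{15})=\frac{16}5$.

Equation (3) is invariant under $(y,b)\to(-y,-b)$, so $\Phi_{-b}(\mathbf z)=-\Phi_b(-\mathbf z)$. The second period thus repeats the cubic term of the first and cancels its fourth-order term.

The second period also closes the reference trajectory. Since $b$ has zero mean, the first period takes $x_\mathrm r$ from rest to rest, and the second undoes its displacement.

Using $\int_0^{2\pi}\ell^4dt=3\pi|\zeta|^4/4$, we obtain for the whole corrector

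$$Q_\mathrm{corr}=\frac{3\pi}{4}\left[(2-S)|\zeta|^4-\frac{16}{5}|\zeta|^2\,\mathrm{Re}(b_2b_4^*\zeta^2)+2\,\mathrm{Re}(b_2^{*2}\zeta^4)\right]. \tag{18}$$

This equals $-P$ precisely when

$$b_2^2=-\frac{2P_4^*}{3\pi},\qquad b_2^*b_4=\frac{5P_2^*}{12\pi},\qquad S=2+\frac{4P_0}{3\pi}.$$

Inserting Eq. (17) gives Eq. (7). By Eq. (15), the five steps together have $Q=0$. The core is an odd map, and neither corrector has terms of second or fourth order. Hence $\Phi(\mathbf z)=\mathbf G\mathbf z+O(|\mathbf z|^5)$.

It remains to check that $b_5$ is real and that the power is bounded. Let $\mu=1$ for the input corrector and $\mu=\sqrt{1+9\tau_2^2}$ for the output corrector. Then

$$|b_2|^2=\frac{\mu}{24\pi},\qquad|b_4|^2=\frac{625}{1536\pi\mu},\qquad\frac58b_5^2=S-\frac{\mu}{30\pi}-\frac{1375}{2688\pi\mu}.$$

For $\tau_2\le16$ we have $S>0.85$ and $1\le\mu<48.02$. The last expression therefore exceeds $0.85-0.51-0.17>0$. Finally, $S\le19/8$, so the Cauchy–Schwarz inequality gives

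$$b^2\le4S\left(\tfrac54+\tfrac{35}{44}+\tfrac85\right)<35.$$

Hence $A<6$.

### 4.5 Remainder estimates

**One stage.** We allow complex initial data. While $|y|\le1$, we have $|\sin y|\le2|y|$, $|1-\cos y|\le|y|$ and $|\sin y-y|\le|y|^3/5$.

The parts before and after the IPP each last less than $5\pi$, with $u=1$ and $|b|<6$. By Grönwall's inequality, each enlarges a sufficiently small state by at most a fixed factor.

In the IPP, the linear propagator has norm $e^\tau$. The quantity $m(\tau)=e^{-\tau}|(y,\dot y)|$ therefore satisfies

$$m(\tau)\le m(0)+\frac15\int_0^\tau e^{2\sigma}m(\sigma)^3\,d\sigma.$$

Assume $g\,m(0)\le1/2$. As long as $m\le2m(0)$, we have $|y|\le1$, and the right side is at most $m(0)[1+\frac45g^2m(0)^2]\le1.2\,m(0)$. By continuity, this bound holds throughout the IPP.

Consequently there are constants $K$ and $r_*$, independent of $g$, such that $\Phi$ is analytic and bounded by $K$ on the complex ball $g|\mathbf z|\le r_*$. By Cauchy's estimate, its Taylor term of degree $j$ is at most $K(g|\mathbf z|/r_*)^j$. For $g|\mathbf z|\le r_*/2$, the terms of degree $j$ and higher sum to at most

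$$2K\,(g|\mathbf z|/r_*)^j. \tag{19}$$

Taking $j=5$ proves Eq. (9). The estimate (19) also holds if one or both correctors are omitted.

**A chain of stages.** Let each of $N$ stages have gain modulus $\gamma\ge\sqrt2$ and error at most $C(\gamma|\mathbf z|)^{n+1}$ for small $\gamma|\mathbf z|$, where $n\ge2$. Denote the state after $j$ stages by $\mathbf z_j$, and suppose $|\mathbf z_j|\le2\gamma^j|\mathbf z|$ for all $j<p$. The error after $p$ stages is then at most

$$\sum_{j=0}^{p-1}\gamma^{p-1-j}\,C\left(2\gamma^{j+1}|\mathbf z|\right)^{n+1}\le2^{n+2}C\,(\gamma^p|\mathbf z|)^{n+1}. \tag{20}$$

This is at most $\gamma^p|\mathbf z|$ if $\gamma^N|\mathbf z|$ is below a constant independent of $N$, which closes the induction.

For $g>e^{16}$ we take $N=\lceil\ln g/16\rceil$ equal stages. This completes the proof of Result 1.

### 4.6 Correctors of arbitrary order

Let $\mathcal P_d$ be the space of real homogeneous polynomials of degree $d$ in $(x,v)$. As a formal series, an area-preserving map that fixes the origin and has identity linear part is the time-one flow of a unique generator $h_3+h_4+\dots$, with $h_d\in\mathcal P_d$. Such maps compose by the Baker–Campbell–Hausdorff formula with the Poisson bracket (see Ref. [23]), and $\{\mathcal P_j,\mathcal P_k\}\subset\mathcal P_{j+k-2}$.

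We produce high degrees by commutators, as in Ref. [24]. The difficulty is that the evolution cannot be reversed, so the trap keeps adding its own distortion. We handle it by a scaling argument in the spirit of control theory on nilpotent groups [25].

In this section, a corrector is any protocol with $u=1$ and $|b|\le\beta$ that lasts a whole number of periods and closes the reference trajectory. A sequence of correctors is again a corrector.

**Claim.** *For every $d\ge3$ and every ball in $\mathcal P_3\oplus\dots\oplus\mathcal P_d$, there is a family of correctors of one fixed duration, depending smoothly on $h$ in the ball, whose generator equals $h$ through degree $d$.*

**Degree three.** Over one period take

$$b=\mathrm{Re}(\alpha_1e^{it}+\alpha_3e^{3it})+\alpha_2\sin2t.$$

Equation (13) gives

$$h_3=\frac\pi8|\zeta|^2\,\mathrm{Re}(\alpha_1^*\zeta)+\frac{\pi}{24}\,\mathrm{Re}(\alpha_3^*\zeta^3).$$

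This is a real-linear bijection from $(\alpha_1,\alpha_3)\in\mathbb C^2$ onto $\mathcal P_3$. Since $\int_0^{2\pi}t\sin2t\,dt=-\pi$, we can choose $\alpha_2$ linearly in $(\alpha_1,\alpha_3)$ so that $\int tb\,dt=0$. Together with $\int b\,dt=0$, this closes the reference trajectory. We realize $h/M$ in this way and repeat it $M$ times, with $M$ so large that $|b|\le\beta$ on the whole ball.

**From degree $d$ to $d+1$.** We discard all degrees above $d+1$, so that $\mathcal P_{d+1}$ commutes with everything. For $i+j=d$,

$$\{x^3,x^iv^j\}=3j\,x^{i+2}v^{j-1},\qquad\{v^3,x^iv^j\}=-3i\,x^{i-1}v^{j+2}.$$

These brackets give every monomial of degree $d+1$. Hence there are linear maps $B_1,B_2:\mathcal P_{d+1}\to\mathcal P_d$ with

$$w=\{x^3,B_1w\}+\{v^3,B_2w\}\qquad\text{for all }w\in\mathcal P_{d+1}.$$

Let $|w|\le1$. For each of the eight polynomials $h=\pm x^3,\pm v^3,\pm B_1w,\pm B_2w$, the induction hypothesis supplies a corrector with generator $h+e(h)$. The error $e(h)\in\mathcal P_{d+1}$ is smooth in $h$. Repeating this corrector $M$ times gives the generator $Mh+Me(h)$.

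We arrange the eight repeated correctors as two group commutators, one for $(x^3,B_1w)$ and one for $(v^3,B_2w)$. We order each so that its bracket enters with a plus sign. Both brackets and all the errors lie in $\mathcal P_{d+1}$. The total generator is therefore exactly

$$M^2w+M\,E(w), \tag{21}$$

where $E$, the sum of the eight errors, is smooth and independent of $M$.

To obtain a prescribed $w'$ from a given ball in $\mathcal P_{d+1}$, we solve

$$w=w'/M^2-E(w)/M.$$

For large $M$, the right side is a contraction of the unit ball into its interior. A unique solution exists, and it is smooth in $w'$ by the implicit function theorem.

Finally, consider a target $h+h_{d+1}$, where $h$ has degree at most $d$. We apply the corrector for $h$, followed by the one just built with $w'=h_{d+1}-e(h)$. This proves the claim.

**Proof of Result 2.** The larger singular value of the linear IPP map with $u=-a$ depends continuously on the duration, starts at 1 and is unbounded. The PP supplies any rotation in less than one period. By the singular value decomposition, PP-IPP-PP sequences of bounded duration therefore realize all gains $\pm\gamma$ with $1\le\gamma\le2$.

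Write the map of such a core as $\mathcal N\circ\mathbf U$, where $\mathcal N$ has identity linear part. Through degree $n+1$, the generators of the maps $\mathcal N$ lie in a bounded set. By the claim, correctors of one fixed duration realize their negatives.

Each core followed by its corrector is then linear through order $n$. The durations and controls are bounded uniformly in $\gamma$. The Grönwall and Cauchy estimates thus give a uniform remainder of order $|\mathbf z|^{n+1}$.

One such stage suffices for $g\le2$. For $g>2$ we chain $N=\lceil\log_2g\rceil$ stages with $\gamma=g^{1/N}\in(\sqrt2,2]$ and choose their signs to obtain $G$. Equation (20) then gives Eq. (10).

### 4.7 Usable gain and added noise

Since $\|\mathbf G^{-1}\|=g$, Eqs. (9) and (10) give the last two rows of Table 2.

For the core alone, Eq. (16) shows that the coefficient of $x^4$ in $Q_\mathrm{core}$ is

$$\left(\frac{3\pi}{32}+\frac3{16}\right)g^4+\frac{9\pi}{32}-\frac3{16}>0.48\,g^4.$$

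Equations (14) and (19), evaluated at $\mathbf z=(r,0)$, give $\varepsilon(r)\ge0.08\,g^4r^2-Cg^6r^4$. This is at least $0.04\,g^4r^2$ when $gr$ is below a constant $r_1$.

For $gr>r_1$, the monotonicity of $\varepsilon$ gives $\varepsilon(r)\ge\varepsilon(r_1/g)\ge0.04\,r_1^4/r^2$. Such gains are not usable when $r$ is small. Conversely, Eq. (19) with $j=3$ bounds $\varepsilon(r)$ by a constant times $g^4r^2$. The largest usable gain of the core is thus of order $r^{-1/2}$.

Without the input corrector, $Q=P_\mathrm{in}=|\mathbf z|^4p(\theta)$. Equation (17) gives $|p|\le9\pi/32+3/8$ and $|p'|\le7/8$. On the unit circle,

$$\frac{|\nabla Q|}{24}=\frac{\sqrt{16p^2+p'^2}}{24}<0.22.$$

Together with Eq. (19), this proves Eq. (11).

For a random force with correlation $D(t)\delta(t-t')$, the linearized Eq. (12) gives

$$N_x=\int_0^TDs^2\,dt,\qquad N_v=g^{-2}\int_0^TDc^2\,dt.$$

Here $N_x$ is the added position variance referred to the input, and $N_v$ is the added velocity variance at the output. For constant $D$, the trajectories of Section 4.3 give for the core

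$$\frac{N_x}{D}=\frac{3\pi}8+\frac12+\frac{\pi/8-1/2}{g^2},\qquad\frac{N_v}{D}=\frac\pi8+\frac12+\frac{3\pi/8-1/2}{g^2}.$$

The input corrector adds $2\pi D$ to $N_x$ and $2\pi D/g^2$ to $N_v$. The output corrector adds $2\pi D/g^2$ to $N_x$ and $2\pi D$ to $N_v$. These are the values quoted in Section 2.5.
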